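\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal S}

\title{Jump-induced mixed-mode oscillations without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed-mode oscillations (MMOs), in which large and small excursions follow one
another in a fixed pattern, can occur in slow-fast systems that have no canards.
Patsios, Huzak, De Maesschalck and Popovi\'c attached a piecewise affine map (PAM)
to each member of a family of such systems. They showed that stable periodic
orbits of the map persist as stable MMOs with the same signature, and that every
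PAM with positive slopes occurs. Here, we give short, self-contained proofs of
both theorems under the original assumptions. The first replaces Fenichel theory
and blow-up by one scalar comparison, which bounds the linearised flow by the
velocity of the orbit. The second replaces computer algebra by the linear
independence of two integrals.
\end{abstract}

\section{Introduction}

The periodic orbits of a differential equation with two time scales can often be
predicted from its singular limit. A relaxation oscillation, for instance, drifts
along an attracting sheet of a critical manifold, jumps at a fold, and resumes
its drift on another sheet. The main difficulty in justifying this picture lies
at the folds, where normal hyperbolicity fails. It has been resolved by
asymptotic expansions \cite{MR80}, and also by combining Fenichel's theory
\cite{F79} with the blow-up technique \cite{DR96,KS01}.

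With two slow variables, loops of different sizes may alternate along one orbit.
Such mixed-mode oscillations (MMOs) are most often explained by canards near a
folded singularity; see the survey \cite{DGKKOW12}. Patsios, Huzak, De
Maesschalck and Popovi\'c \cite{PHDP22} found a mechanism that needs jumps only.
Their critical manifold has three attracting sheets, and an orbit leaving the
last fold lands on one or the other of the first two, according to the value of
a slow variable. They derived a piecewise affine map (PAM) for that variable and
proved a correspondence in both directions. Stable cycles of the PAM give stable
MMOs of the same signature \cite[Theorem~3.2]{PHDP22}, and any PAM with positive
slopes comes from a system in their family \cite[Theorem~3.3]{PHDP22}. Results on
one-dimensional maps, such as those of \cite{RPB12}, thereby become results on
flows.

The proof of the first theorem in \cite{PHDP22} rests on the transition maps of
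Szmolyan and Wechselberger \cite{SW04}, and hence on slow manifolds, their
foliations, and a blow-up of the fold curve. Related results on the linearised
flow have been obtained by asymptotic integration of the variational system
\cite{KKMR87}, and by a study of the convergence of return maps together with
their derivatives \cite{GWY06}. The proof of the second theorem in \cite{PHDP22}
uses a polynomial of degree nine and a symbolic analysis of two determinants.

In the present paper, we prove both theorems directly. Our starting point is
that the slow variable which selects the sheet acts only weakly on the other two
variables. It is therefore enough to \emph{bound} the linearised flow at a fold;
its asymptotics are not needed. The fast component of a variation and the fast
velocity $\dot x$ solve scalar linear equations with the same leading
coefficient, and the forcing in the equation for $\dot x$ is positive. After the
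orbit has landed, the variation is thus dominated by $\dot x$, whose integral is
just the distance travelled. This estimate is the same on the attracting sheet
and at the fold. Liouville's formula then supplies the strong contraction, and
Banach's fixed point theorem gives existence and stability together.

The model, the rescaling, the PAM and the two theorems are due to \cite{PHDP22}.
The individual tools are classical as well. That the velocity solves the
variational equation is the basis of Floquet theory for autonomous systems;
Liouville's formula is the usual route to the stability of planar slow-fast
cycles \cite{DDR21}; and total variation bounds are familiar from the treatment
of hysteresis as a singular limit \cite{K05}. Our contribution is the argument
that combines them. It uses no result from singular perturbation theory.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:results} states
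the results. Section~\ref{sec:pam} records two formulae for the PAM. The proofs
occupy Section~\ref{sec:proofs}; they are followed by an example in
Section~\ref{sec:example} and by concluding remarks.

\section{Slow-fast model and assumptions}\label{sec:model}

Following \cite{PHDP22}, we consider the smooth family
\begin{equation}\label{eq:sys}
x'=y-F(x,z,\eps,\delta),\qquad
y'=\eps g_1(x,y,z,\eps,\delta),\qquad
z'=\eps g_2(x,y,z,\eps,\delta),
\end{equation}
for $z$ in an interval around some $z_0$ and for small $\eps,\delta\ge0$. The
prime refers to the fast time $t$, and a dot will refer to the slow time
$\tau=\eps t$. Putting $\eps=0$ in \eqref{eq:sys} gives the \emph{layer problem},
whose equilibria form the critical manifold $\cS=\{y=F(x,z,0,\delta)\}$. The
\emph{reduced flow} on $\cS$ is given by $\dot y=g_1$, $\dot z=g_2$, with
$\eps=0$. The hypotheses of \cite{PHDP22} are as follows.

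\begin{assumption}[Shape of $\cS$]\label{A1}
The function $F(\cdot,z,0,\delta)$ has four critical points
$\nu_1<\nu_2<\nu_3<\nu_4$, all non-degenerate, of which $\nu_1,\nu_3$ are maxima
and $\nu_2,\nu_4$ are minima.
\end{assumption}

We write $\phi_i(z,\delta)$ for the critical values and
$L_i=\{x=\nu_i(z,\delta),\ y=\phi_i(z,\delta)\}$ for the fold curves. The
attracting sheets $\cS_{a_1}$, $\cS_{a_2}$ and $\cS_{a_3}$ are the parts of $\cS$
with $x<\nu_1$, with $\nu_2<x<\nu_3$, and with $x>\nu_4$, respectively.

\begin{assumption}[Normal switching]\label{A2}
On every $L_i$ one has $g_1-F_zg_2\neq0$, and the reduced flow points towards
$L_1$, $L_3$ and $L_4$.
\end{assumption}

\begin{assumption}[Transversality]\label{A3}
For $\delta=0$, the reduced flow is transverse to the projections, in the
$x$-direction, of $L_1$ and $L_3$ onto $\cS_{a_3}$, of $L_2$ onto $\cS_{a_1}$,
and of $L_4$ onto $\cS_{a_1}$ and $\cS_{a_2}$.
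\end{assumption}

\begin{assumption}[Breaking mechanism]\label{A4}
The graphs of $\phi_2(\cdot,\delta)$ and $\phi_4(\cdot,\delta)$ cross
transversally at $z=z_0(\delta)$, where $z_0(0)=z_0$ and $z_0'(0)=0$. The layer
orbit leaving $L_4$ ends on $\cS_{a_1}$ if $z<z_0(\delta)$, and on $\cS_{a_2}$ if
$z>z_0(\delta)$.
\end{assumption}

\begin{assumption}[Singular orbits]\label{A5}
For $\delta=0$, the plane $\{z=z_0\}$ contains two closed singular orbits. The
large one, $\Gamma_0^L$, follows $\cS_{a_1}$ to $L_1$, jumps to $\cS_{a_3}$,
follows it to $L_4$, and jumps back. The small one, $\Gamma_0^S$, does the same
with $\cS_{a_2}$ and $L_3$ in place of $\cS_{a_1}$ and $L_1$. Moreover,
\[
g_2=\delta G+(z-z_0)H
\]
for smooth functions $G$ and $H$ of $(x,y,z,\eps,\delta)$.
\end{assumption}

Let $F_0(x)=F(x,z_0,0,0)$, and let $g_0(x)$, $G_0(x)$, $H_0(x)$ be the values of
$g_1$, $G$, $H$ at $(x,F_0(x),z_0,0,0)$. Put $x_i=\nu_i(z_0,0)$ and
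$y_i=F_0(x_i)$. The jumps in Assumptions~\ref{A4} and \ref{A5} require that
$y_2=y_4<y_3<y_1$. They end at $x_2$ and at points $\hat x_4<x_1$ and
$\hat x_1>\hat x_3>x_4$ with $F_0(\hat x_i)=y_i$. In the plane $\{z=z_0\}$, the
reduced flow for $\delta=0$ is $F_0'(x)\dot x=g_0(x)$. Hence $g_0$ has no zero
inside a slow arc of $\Gamma_0^L$ or $\Gamma_0^S$, and Assumptions~\ref{A2} and
\ref{A3} exclude zeros at the end points:
\begin{equation}\label{eq:signs}
g_0>0\ \text{ on }[\hat x_4,x_1]\cup[x_2,x_3],\qquad
g_0<0\ \text{ on }[x_4,\hat x_1].
\end{equation}

\section{Statement of results}\label{sec:results}

As in \cite{PHDP22}, we set $z=z_0+\delta Z$, and a statement holds \emph{for
small $\delta$ and $\eps$} if it holds for each sufficiently small $\delta>0$ and
all $\eps\in(0,\eps_0(\delta)]$. The positive constants $c$, $C$, and those in
$O(\cdot)$, are independent of $\delta$, $\eps$ and the initial point, while
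$c_\delta$ and $C_\delta$ may depend on $\delta$. We write $o(1)$ for a quantity
$e$ with $\lim_{\delta\to0}\limsup_{\eps\to0}\sup|e|=0$, the supremum being over
the initial points and times in question.

We place a section just behind each of the three folds at which orbits jump:
\[
\Delta_1=\{x=x_1+\rho\},\qquad \Delta_3=\{x=x_3+\rho\},\qquad
\Delta_4=\{x=x_4-\rho\},
\]
where $\rho>0$ is small and fixed. On $\Delta_i$ we use the coordinates $(w,Z)$,
with $w=y-\phi_i(z_0+\delta Z,\delta)$. These sections divide the singular orbits
into four \emph{passages}. Each contains one slow arc $\gamma$, which runs from a
landing point $x=\alpha$ to a fold point $x=\beta$:
\[
\begin{array}{c|c|c|c|c}
\gamma&\alpha&\beta&\Delta_i\to\Delta_j&\text{admissible }Z\\ \hline
\gamma_1=\Gamma_0^L\cap\cS_{a_1}&\hat x_4&x_1&\Delta_4\to\Delta_1&Z<0\\
\gamma_2=\Gamma_0^S\cap\cS_{a_2}&x_2&x_3&\Delta_4\to\Delta_3&Z>0\\
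\gamma_3=\Gamma_0^L\cap\cS_{a_3}&\hat x_1&x_4&\Delta_1\to\Delta_4&\text{all }Z\\
\gamma_4=\Gamma_0^S\cap\cS_{a_3}&\hat x_3&x_4&\Delta_3\to\Delta_4&\text{all }Z
\end{array}
\]

\begin{definition}[\cite{PHDP22}]\label{def:pam}
With $p=H_0F_0'/g_0$ and $q=G_0F_0'/g_0$, let
\[
M_\gamma(Z)=e^{\int_\alpha^\beta p}\,Z
+\int_\alpha^\beta q(x)\,e^{\int_x^\beta p}\,dx .
\]
The PAM \emph{associated} with \eqref{eq:sys} is
\begin{equation}\label{eq:pam}
M(Z)=\begin{cases}
M_{\gamma_3}\circ M_{\gamma_1}(Z)=a_{11}Z+a_{12}&\text{for }Z<0,\\
M_{\gamma_4}\circ M_{\gamma_2}(Z)=a_{21}Z+a_{22}&\text{for }Z>0.
\end{cases}
\end{equation}
\end{definition}

Our first result treats the four passages at once.

\begin{theorem}\label{thm:passage}
Let Assumptions~\ref{A1} through \ref{A5} hold. Fix a passage and a compact
interval $I$ of admissible values of $Z$. For small $\delta$ and $\eps$, every
orbit starting on $\Delta_i$ with $|w|\le\eps^{1/3}$ and $Z\in I$ stays
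$o(1)$-close to the passage until it crosses $\Delta_j$, transversally, at the
end of the passage. On the way, $x$ has exactly one turning point, at
$\alpha+o(1)$. The transition map $\Pi_\gamma\colon(w,Z)\mapsto(\bar w,\bar Z)$
is smooth, and
\begin{equation}\label{eq:passage}
\bar w=O(\sqrt\eps),\qquad \bar Z=M_\gamma(Z)+o(1),\qquad
D\Pi_\gamma=\begin{pmatrix}O(\delta)&O(\delta)\\O(1)&M_\gamma'+o(1)\end{pmatrix}.
\end{equation}
\end{theorem}

Consider a periodic orbit of $M$ that avoids $0$. Call its negative points
\emph{large} and its positive points \emph{small}. The orbit has
\emph{signature} $\ell_1^{s_1}\cdots\ell_k^{s_k}$ if, in cyclic order, it
consists of alternating blocks of $\ell_i$ large and $s_i$ small points. It is
\emph{stable} if its multiplier
$\mu=a_{11}^{\ell_1+\dots+\ell_k}a_{21}^{s_1+\dots+s_k}$ is less than $1$. The
signature of a periodic orbit of \eqref{eq:sys} is defined in the same way, with
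loops near $\Gamma_0^L$ counted as large and loops near $\Gamma_0^S$ as small.
The next two results are Theorems~3.2 and 3.3 of \cite{PHDP22}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{A1} through \ref{A5} hold, and suppose that $M$ has a stable
periodic orbit with signature $\ell_1^{s_1}\cdots\ell_k^{s_k}$ that avoids $0$.
Then, for small $\delta$ and $\eps$, system \eqref{eq:sys} has an orbitally
asymptotically stable periodic orbit with that signature. Its non-trivial Floquet
multipliers are $\mu+o(1)$ and $o(1)$.
\end{theorem}

\begin{theorem}\label{thm:inverse}
For all $a_{11},a_{21}>0$ and $a_{12},a_{22}\in\mathbb R$, there are polynomials
$G(x)$ and $H(x)$ such that \eqref{eq:sys}, with
\begin{equation}\label{eq:model}
F=(x+3)(x^2-1)^2+zx,\qquad g_1=\tfrac12-x,\qquad g_2=\delta G(x)+zH(x),
\end{equation}
satisfies Assumptions~\ref{A1} through \ref{A5} for $z$ near $z_0=0$, and its
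associated PAM has the coefficients $a_{ij}$.
\end{theorem}

\section{Computation of associated PAM}\label{sec:pam}

In the variables $(x,y,Z)$ and in slow time, \eqref{eq:sys} becomes
\begin{equation}\label{eq:slow}
\eps\dot x=f:=y-F,\qquad \dot y=g:=g_1,\qquad \dot Z=h:=G+ZH,
\end{equation}
with all functions evaluated at $z=z_0+\delta Z$. For $\eps=\delta=0$, we obtain
$y=F_0(x)$, $\dot y=g_0(x)$ and $\dot Z=G_0(x)+H_0(x)Z$. Thus $dZ/dx=pZ+q$, and
$M_\gamma$ is the solution map of this linear equation along $\gamma$. We shall
use two other parametrisations of it.

The first is by $y$. Put $y_\alpha=F_0(\alpha)$ and $y_\beta=F_0(\beta)$. Let $X$
be the inverse of $F_0$ on the interval between $\alpha$ and $\beta$, extended by
constants to a uniformly continuous function on $\mathbb R$. The functions
\[
A(y)=\int_{y_\alpha}^y\frac{H_0}{g_0}(X(s))\,ds,\qquad
B(y)=\int_{y_\alpha}^y e^{-A(s)}\,\frac{G_0}{g_0}(X(s))\,ds
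\]
are $C^1$, and the substitution $s=F_0(x)$ gives
\begin{equation}\label{eq:AB}
M_\gamma(Z)=e^{A(y_\beta)}\big(Z+B(y_\beta)\big).
\end{equation}

The second is by slow time. Let $\chi_1(\tau)$, $0\le\tau\le T_1$, be the
$x$-coordinate along the two slow arcs of $\Gamma_0^L$, traversed in succession
from $\hat x_4$. Define $\chi_2(\tau)$, $0\le\tau\le T_2$, likewise for
$\Gamma_0^S$, starting from $x_2$. Both times are finite by \eqref{eq:signs}, and
for $k=1,2$,
\begin{equation}\label{eq:coeff}
\ln a_{k1}=\int_0^{T_k}H_0(\chi_k(\tau))\,d\tau,\qquad
a_{k2}=\int_0^{T_k}G_0(\chi_k(\tau))\,
e^{\int_\tau^{T_k}H_0(\chi_k(s))\,ds}\,d\tau .
\end{equation}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:passage}}

The reflection $(x,y)\mapsto(-x,-y)$ preserves the form of \eqref{eq:slow} and
the maps $M_\gamma$. We may therefore assume that $\alpha<\beta$, that $\beta$ is
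a maximum of $F_0$, and that the exit section is $x=b:=\beta+\rho$. Since $\rho$
is small, $g_0$ is positive on $[\alpha-\rho,b]$, and $F_0$ attains its maximum
over that interval at $\beta$ only. Write $\nu(Z)$ and $\phi(Z)$ for $\nu_j$ and
$\phi_j$ at $(z_0+\delta Z,\delta)$. For small $\delta$, the maximum of
$F(\cdot,z,0,\delta)$ over $[\alpha-\rho,b]$ is then $\phi(Z)$.

Let $2c_0$ be the minimum of $g_0$ on $[\alpha-\rho,b]$. We follow the orbit only
while
\begin{equation}\label{eq:box}
\tau\le 1+(y_\beta-y_\alpha)/c_0\qquad\text{and}\qquad
y_\alpha-1\le y\le y_\beta+1;
\end{equation}
Step~3 will show that these limits are not reached. Throughout, $x$ will stay
between $\alpha-\rho$ and $\max\{x(0),b\}$. Since $|\dot Z|\le C(1+|Z|)$, the
variable $Z$ is bounded too. Hence $f,g,h$ and their first derivatives are
$O(1)$, and
\begin{equation}\label{eq:weak}
f=y-F_0(x)+O(\delta),\qquad f_Z,\ g_Z,\ \phi'=O(\delta),\qquad h_Z=H+O(\delta).
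\end{equation}

The velocity $u=\dot x=f/\eps$ and the height $\psi=y-\phi(Z)$ relative to the
fold satisfy
\[
\eps\dot u=f_xu+R,\quad\text{where }R=g+f_Zh,\qquad\text{and}\qquad
\dot\psi=g-\phi'h .
\]
For $x\in[\alpha-\rho,b]$, both $R$ and $\dot\psi$ equal $g_0(x)+O(|f|+\delta)$.
So, for some constant $C_0$,
\begin{equation}\label{eq:pos}
R\ge c_0-C_0|f|,\qquad \dot\psi\ge c_0-C_0|f|,\qquad\text{and}\qquad
R\ge c_0\ \text{ where }f=o(1).
\end{equation}
We shall compare $u$ with the solution of $\eps\dot K=f_xK+1$, $K(0)=0$, that is,
with
\[
K(\tau)=\frac1\eps\int_0^\tau E(\tau,s)\,ds,\qquad\text{where }\
E(\tau,s)=\exp\Big(\frac1\eps\int_s^\tau f_x\,d\sigma\Big).
\]

\paragraph{Step 1: Landing.}
Fix $\delta$. For $\eps=0$, $w=0$ and $Z\in I$, the layer orbit through the
initial point moves to the left and converges to an equilibrium $x^*$ on the
attracting sheet that belongs to $\gamma$. For $i=4$ this is Assumption~\ref{A4},
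because $z_0+\delta Z-z_0(\delta)$ has the sign of $Z$ for small $\delta$. For
$i=1,3$ it follows from $y_1>y_3>y_4$. As $F_0(x^*)=y_\alpha+O(\delta)$, we have
$x^*=\alpha+o(1)$.

Choose an interval $I^*$ centred at $x^*$, of length less than $\delta$, on which
$f_x<0$. Then $f$ points into $I^*$ at both ends. These strict inequalities
survive small changes of $y$, $Z$ and $\eps$. By continuous dependence, there is
a fast time $t_\delta$ such that, for small $\eps$, our orbit has $u<0$ until
$t=t_\delta$ and is then inside $I^*$. Since $\dot y$ and $\dot Z$ are bounded,
it cannot leave $I^*$ before some slow time $\theta\in(0,\delta)$ that is
independent of $\eps$. Thus
\begin{equation}\label{eq:land}
x=\alpha+o(1),\quad y=y_\alpha+o(1),\quad f_x\le-c_\delta
\qquad\text{for }\eps t_\delta\le\tau\le\theta .
\end{equation}
By compactness of $I$, the numbers $t_\delta$, $\theta$ and $c_\delta$ can be
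chosen to depend on $\delta$ only.

As $|f_x|\le C$ throughout, it follows that
\begin{equation}\label{eq:E}
E(\tau,s)\le C_\delta\,e^{-c_\delta(\tau-s)/\eps}\qquad
\text{for }0\le s\le\tau\le\theta .
\end{equation}
Hence $K\le C_\delta/c_\delta$ on $[0,\theta]$, and we decrease $\theta$ so that
$\int_0^\theta K\,d\tau\le1$. We also have $K(\theta)\ge c$, because
$E(\theta,s)\ge e^{-C}$ for $\theta-\eps\le s\le\theta$.

On $[\eps t_\delta,\theta]$ we have $f=o(1)$, and so $R\ge c_0$. Therefore $u$
increases through each of its zeros there, and $D=u-c_0K$ satisfies
$\eps\dot D\ge f_xD$. Since $|D(\eps t_\delta)|\le C_\delta/\eps$, estimate
\eqref{eq:E} gives $D(\theta)\ge-C_\delta\eps^{-1}e^{-c_\delta\theta/\eps}$,
which tends to $0$ with $\eps$. Consequently,
\begin{equation}\label{eq:start}
u(\theta)\ge\tfrac12c_0K(\theta)>0 ,
\end{equation}
and $u$ changes sign exactly once on $[0,\theta]$.

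\paragraph{Step 2: Comparison with the velocity.}
Let $T$ be the first time after $\theta$ at which $x=b$ or a limit in
\eqref{eq:box} is reached. For $\tau\ge\theta$, and as long as $u>0$, the
function $V=e^{C_0\tau}u$ satisfies, by \eqref{eq:pos},
\[
\eps\dot V=f_xV+e^{C_0\tau}(R+C_0f)\ge f_xV+c_0 .
\]
So $V-\frac12c_0K$, which is non-negative at $\theta$ by \eqref{eq:start},
remains non-negative. As $K>0$, the velocity cannot return to zero, and we obtain
the central estimate
\begin{equation}\label{eq:key}
0<K\le C\dot x\qquad\text{on }[\theta,T].
\end{equation}
In particular, $x$ turns only once, so that its total variation is bounded. Hence
\begin{equation}\label{eq:L1}
\int_0^TK\,d\tau\le C\qquad\text{and}\qquad
\int_0^T|f|\,d\tau=\eps\int_0^T|\dot x|\,d\tau\le C\eps .
\end{equation}
Moreover, $E(T,\theta)K(\theta)\le K(T)\le Cu(T)\le C/\eps$. Together with
\eqref{eq:E}, this yields
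\begin{equation}\label{eq:ET}
E(T,0)\le C_\delta\,\eps^{-1}e^{-c_\delta\theta/\eps}\le\delta
\qquad\text{for small }\eps .
\end{equation}

\paragraph{Step 3: Position of the orbit.}
By \eqref{eq:pos} and \eqref{eq:L1},
\begin{equation}\label{eq:rise}
\psi(\tau)-\psi(s)\ge c_0(\tau-s)-C\eps\qquad\text{for }\theta\le s\le\tau\le T.
\end{equation}
For an upper bound, let $\tau\in[\theta,T]$. By \eqref{eq:L1}, there is
$s\in[\tau-\sqrt\eps,\tau]$ with $|f(s)|\le C\sqrt\eps$. Between $s$ and $\tau$,
the variables $y$ and $Z$ change by $O(\sqrt\eps)$, so
\begin{equation}\label{eq:upper}
y(\tau)\le F\big(x(s),z(\tau),0,\delta\big)+C\sqrt\eps .
\end{equation}
Here $x(s)\in[\alpha-\rho,b]$ and $\alpha-o(1)\le x(s)\le x(\tau)+o(1)$, by
\eqref{eq:land} and \eqref{eq:key}. In particular, $\psi\le C\sqrt\eps$ on
$[\theta,T]$. Since $\psi(\theta)=y_\alpha-y_\beta+o(1)$, it now follows from
\eqref{eq:rise} that the limits in \eqref{eq:box} are not reached. Thus $x(T)=b$.

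Let $\tau_1$ be the first time after $\theta$ at which $x=\nu(Z)$. At that time,
$\psi=f+O(\eps)\ge-C\eps$. By \eqref{eq:rise} and the upper bound,
\[
T-\tau_1=O(\sqrt\eps)\qquad\text{and}\qquad
\psi=O(\sqrt\eps)\ \text{ on }[\tau_1,T].
\]
This proves $\bar w=O(\sqrt\eps)$. It also gives $f(T)=y_\beta-F_0(b)+o(1)\ge c$,
so the crossing is transversal and $\Pi_\gamma$ is smooth.

On $[\theta,\tau_1]$ we have $\alpha-o(1)\le x\le\beta+o(1)$. Since $F_0$
increases on $[\alpha,\beta]$, the inequalities $f>0$ and \eqref{eq:upper} give
$y=F_0(x)+o(1)$, and hence $x=X(y)+o(1)$. Before $\theta$ we have
$y=y_\alpha+o(1)$, and after $\tau_1$ we have $y=y_\beta+o(1)$. So the orbit
stays $o(1)$-close to the passage.

On $[\theta,\tau_1]$, the values of $g$, $G$ and $H$ along the orbit thus differ
by $o(1)$ from those of $g_0$, $G_0$ and $H_0$ at $X(y)$. By the definition of
$A$ and $B$,
\[
\frac{d}{d\tau}A(y)=H+o(1)\qquad\text{and}\qquad
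\frac{d}{d\tau}\big(Ze^{-A(y)}-B(y)\big)=o(1)
\]
there. On the rest of $[0,T]$, which has length $o(1)$, these derivatives are
bounded. Integrating and using \eqref{eq:AB}, we find
\begin{equation}\label{eq:Zbar}
\bar Z=M_\gamma(Z(0))+o(1)\qquad\text{and}\qquad
e^{\int_0^TH\,d\tau}=M_\gamma'+o(1).
\end{equation}

\paragraph{Step 4: The derivative.}
Let $(\xi,\eta,\zeta)$ solve the variational equation of \eqref{eq:slow},
\[
\eps\dot\xi=f_x\xi+\eta+f_Z\zeta,\qquad
\dot\eta=g_x\xi+g_y\eta+g_Z\zeta,\qquad
\dot\zeta=h_x\xi+h_y\eta+h_Z\zeta,
\]
with $\xi(0)=0$, and put $m(\tau)=\max_{[0,\tau]}(|\eta|+\delta|\zeta|)$. By
\eqref{eq:weak} and variation of constants, the first equation gives
$|\xi|\le CKm$. The other two then give
\[
|\dot\eta|+|\dot\zeta-H\zeta|\le C(1+K)m .
\]
Hence $m(\tau)\le m(0)+C\int_0^\tau(1+K)m\,ds$. By Gronwall's inequality and
\eqref{eq:L1}, $m(T)\le Cm(0)$, and therefore
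\[
\eta(T)=O(m(0)),\qquad \zeta(T)=e^{\int_0^TH\,d\tau}\zeta(0)+O(m(0)).
\]
The variation of the exit time is $-\xi(T)/u(T)$, which is $O(m(0))$ by
\eqref{eq:key}. It changes the variations of $y$ and $Z$ at the exit by a further
$O(m(0))$ only. Since $m(0)=|\eta(0)|+\delta|\zeta(0)|$, the Jacobian matrix of
the transition map in the coordinates $(y,Z)$ is, by \eqref{eq:Zbar},
\[
J=\begin{pmatrix}J_{11}&O(\delta)\\O(1)&M_\gamma'+o(1)\end{pmatrix}.
\]
The remaining entry comes from Liouville's formula for a transition map:
\[
\det J=\frac{u(0)}{u(T)}\,e^{\int_0^T(f_x/\eps+g_y+h_Z)\,d\tau}
=\frac{f(0)}{f(T)}\,E(T,0)\,e^{\int_0^T(g_y+h_Z)\,d\tau}.
\]
This is $O(\delta)$, by \eqref{eq:ET} and $f(T)\ge c$. As $M_\gamma'>0$, we
conclude that $J_{11}=O(\delta)$. Passing from $(y,Z)$ to $(w,Z)$ multiplies $J$
on either side by a matrix
$\left(\begin{smallmatrix}1&O(\delta)\\0&1\end{smallmatrix}\right)$, which
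preserves its form. This proves \eqref{eq:passage}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Z^*$ be a point of the given orbit of $M$, and let $n$ be its period. Choose
$r>0$ so small that $I_0=[Z^*-r,Z^*+r]$ and its first $n-1$ images under $M$
avoid $0$. Consider the rectangle
\[
\mathcal R=\{|w|\le\eps^{1/3},\ Z\in I_0\}\subset\Delta_4 .
\]
We apply Theorem~\ref{thm:passage} $2n$ times, following the itinerary of $Z^*$.
Each time, we take for $I$ a slight enlargement of the image of $I_0$ under the
preceding maps $M_\gamma$. The transition maps can be composed, because
$O(\sqrt\eps)<\eps^{1/3}$ for small $\eps$. Their composition
$P\colon\mathcal R\to\Delta_4$ satisfies
\[
\bar w=O(\sqrt\eps),\qquad \bar Z=Z^*+\mu(Z-Z^*)+o(1),\qquad
DP=\begin{pmatrix}o(1)&o(1)\\O(1)&\mu+o(1)\end{pmatrix}.
\]
As $0<\mu<1$, the map $P$ sends $\mathcal R$ into its interior. Let $C$ bound the
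lower left entry of $DP$, and use the norm $4C|w|+|Z|$. For small $\delta$ and
$\eps$, we then have $\|DP\|\le(1+\mu)/2$, so $P$ is a contraction of the convex
set $\mathcal R$. Its fixed point is interior and attracting, and has
$Z=Z^*+o(1)$.

The orbit through this point is periodic and orbitally asymptotically stable. For
$0\le l<n$, its $l$-th loop follows $\Gamma_0^L$ if $M^l(Z^*)<0$, and
$\Gamma_0^S$ if $M^l(Z^*)>0$. Each loop contains exactly one minimum and one
maximum of $x$, so there are no further oscillations, and the signatures agree.
The non-trivial Floquet multipliers are the eigenvalues of $DP$, which has trace
$\mu+o(1)$ and determinant $o(1)$.\qed

\subsection{Proof of Theorem~\ref{thm:inverse}}

We first check the assumptions for \eqref{eq:model}, with arbitrary $G$ and $H$.
The derivative $F_0'=(x^2-1)(5x^2+12x-1)$ has the simple zeros
\[
x_1=\tfrac15(-6-\sqrt{41}),\qquad x_2=-1,\qquad
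x_3=\tfrac15(-6+\sqrt{41}),\qquad x_4=1,
\]
which gives Assumption~\ref{A1} for small $|z|$. We have
$y_2=y_4=0<y_3\le4<9=F_0(-2)<y_1$, and $g_0=\frac12-x$ satisfies
\eqref{eq:signs}. This gives Assumption~\ref{A5}. Next,
$\partial_z(\phi_4-\phi_2)=\nu_4-\nu_2>0$, so Assumption~\ref{A4} holds with
$z_0(\delta)\equiv0$. Finally, Assumptions~\ref{A2} and \ref{A3} are conditions
on the sign of $g_1-(\partial_z\phi_i)g_2$ at the folds and at their projections.
They follow from \eqref{eq:signs}, since $g_2=O(|z|+\delta)$.

Now let $\omega_k$ be a positive continuous function on $[0,T_k]$, for $k=1,2$,
and consider the linear map
\[
\Lambda(Q)=\Big(\int_0^{T_1}Q(\chi_1(\tau))\,\omega_1(\tau)\,d\tau,\
\int_0^{T_2}Q(\chi_2(\tau))\,\omega_2(\tau)\,d\tau\Big).
\]
The interval $(\hat x_4,x_1)$ is visited by $\chi_1$ only, and $(x_2,x_3)$ by
$\chi_2$ only. Non-negative bump functions supported in these intervals are
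therefore sent to positive multiples of $(1,0)$ and $(0,1)$. By the Weierstrass
approximation theorem, there are two polynomials with linearly independent
images. Hence $\Lambda$ maps the polynomials onto $\mathbb R^2$.

The functions $\chi_k$ do not depend on $G$ or $H$. Taking $\omega_k=1$, we find
a polynomial $H$ for which the first formula in \eqref{eq:coeff} gives the
prescribed slopes. Taking
$\omega_k(\tau)=\exp\int_\tau^{T_k}H(\chi_k(s))\,ds$, we then find a polynomial
$G$ for which the second formula gives the prescribed constants.\qed

\section{Example}\label{sec:example}

Let $M(Z)=\frac12Z+3$ for $Z<0$, and $M(Z)=\frac12Z-1$ for $Z>0$. This map has
the cycle $-\frac67\mapsto\frac{18}7\mapsto\frac27\mapsto-\frac67$, with
signature $1^2$ and multiplier $\frac18$. By Theorem~\ref{thm:inverse}, it is
associated with a polynomial system of the form \eqref{eq:model}. By
Theorem~\ref{thm:main}, that system has, for small $\delta$ and $\eps$, a stable
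periodic orbit made of one large and two small loops, whose non-trivial Floquet
multipliers are $\frac18+o(1)$ and $o(1)$.

\section{Conclusions}

We have obtained both directions of the correspondence in \cite{PHDP22} by
elementary means. The analysis of the folds is reduced to the inequality
\eqref{eq:key}, which makes the response of the fast variable integrable,
uniformly in both parameters. This uniformity also covers the small loops, whose
landing point approaches the fold $L_2$ as $\delta\to0$.

The method gives less local information than blow-up does. It locates the jump to
within $O(\sqrt\eps)$, whereas the true delay is of order $\eps^{2/3}$
\cite{KS01,SW04}, and it describes the return map only in the window
$z-z_0=O(\delta)$ in which the MMOs lie. Neither restriction affects
Theorems~\ref{thm:main} and \ref{thm:inverse}. Like \cite{PHDP22}, we have not
proved an explicit bound for $\eps_0(\delta)$, nor treated cycles through $Z=0$,
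where canards are expected. For the first of these questions, only Step~1 would
require new estimates.

\end{document}
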